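\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ycut}{\ensuremath{y_{\mathrm{cut}}}}
\newcommand{\Evis}{E_{\mathrm{vis}}}
\newcommand{\Emin}{E_{\mathrm{min}}}
\newcommand{\kcut}{\kappa_{\mathrm{cut}}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Transition values of the Cambridge jet algorithm:\\
guaranteed computing times and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Cambridge jet algorithm the clustering sequence changes with the
resolution parameter \ycut. The established exact method for the
transition values reclusters the event once per transition, with no
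polynomial bound on the work required. We present a search that finds all
configurations with at most $n$ jets in an $N$-particle event in time
$O(N^n\log N)$. We prove that, if the energies of an arbitrary event are
smeared with relative resolution $\sigma\le1$, the mean number of all
transition values is $O(N^2\bar\Lambda/\sigma)$, where $\bar\Lambda$ is a
logarithm of the dynamic range. The complete list is then found in
polynomial mean time. Some restriction on the multiplicity or on the
events is unavoidable: there are events with $2^{(N-2)/7}$ different
configurations of the same multiplicity, and it is NP-complete to decide
whether an event can be resolved into a given number of jets.
\end{abstract}

\section{Introduction}

Many analyses of $e^+e^-$ annihilation require an event to be resolved
into a prescribed number of jets. With the Durham
algorithm~\cite{durham}, a single clustering provides the jets at every
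value of the resolution parameter \ycut. The Cambridge
algorithm~\cite{cambridge} selects pairs by their angle, tests them by
their transverse momentum, and removes the softer member of a resolved
pair. Its clustering sequence therefore depends on \ycut.

Bentvelsen and Meyer~\cite{bm} showed that a Cambridge jet multiplicity
can occur in several regions of \ycut, or in none. They gave an exact
method for the transition values, which scans downwards in \ycut\ and
reclusters the event at each transition. They described its cost as
proportional to the requested multiplicity, but the only general bound on
the number of transitions is the exponential number of clustering
sequences. Also, the scan has no rule for recognising that the last
$n$-jet region has been passed. This matters in practice: in their
$W^+W^-$ study, the lower of two four-jet regions matched the partons
better.

The scan was later carried over to the anti-$k_t$ algorithm by
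Sz\H{o}r~\cite{szor}. Geometric methods have made single clusterings
faster~\cite{fastjet}. For the mean multiplicity, the sequence at
$\ycut=1$ is known to suffice at next-to-next-to-double-logarithmic
accuracy~\cite{lund}. These works do not bound the number of Cambridge
transition values, and we know of no other work that does.

In this note we first replace the scan by a pruned tree search, whose
time is polynomial for every fixed multiplicity (Theorem~1). Next we
prove that a finite energy resolution makes the mean number of
transitions polynomial, whatever the underlying event (Theorem~2).
Finally we construct events on which the scan takes exponential time,
even when four jets are requested (Theorem~3), and show that the general
problem is NP-complete (Theorem~4). All results are analytic.

Several ingredients are borrowed. The tree of merge and freeze decisions
is that of the bottom-up approach in~\cite{bm}. Depth-first traversal of
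such a tree, with a parameter interval attached to each node, was used
for linkage clustering by Balcan, Dick and Lang~\cite{balcan}. Dynamic
closest pairs are used for Cambridge/Aachen clustering in
FastJet~\cite{fastjet}. Averaging over small perturbations of an
arbitrary input is the smoothed analysis of Spielman and
Teng~\cite{st}; Sharma~\cite{sharma} applies it to a family of linkage
rules based on power means of pairwise distances. The main new results
here are Theorems~2--4.

\section{The Cambridge algorithm}

An event consists of $N\ge2$ particles with $E_i\ge|\mathbf p_i|>0$ and
distinct directions. Its total energy is $\Evis$, and we use the
threshold
\[
 t=\ycut\,\Evis^2 .
\]
An \emph{object} is a set of particles, carrying the sum of their
four-momenta. The table of objects initially holds the single particles.
Step $k$ of the algorithm is as follows.
\begin{enumerate}
\item Select the pair $A,B$ with the smallest value of
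 $v=2(1-\cos\theta_{AB})$, and call this value $v_k$.
\item Compute the test value $t_k=\min(E_A,E_B)^2\,v_k$.
\item If $t_k<t$, \emph{merge} the pair into $A\cup B$. Otherwise
 \emph{freeze} its softer member, which leaves the table as a jet.
\end{enumerate}
After $N-1$ steps one object remains, and it is also a jet. The number of
jets is thus one more than the number of freezes.

Exact ties in angle or energy are broken by a fixed rule that depends
only on the particle labels. A \emph{window} is the set of all $t>0$ that
give the same sequence of steps. We shall see that windows are intervals.
Their boundaries are the transition values, and $T$ denotes the number of
these.

\section{The Cambridge algorithm: an example}

Take three massless particles in a plane, without imposing momentum
balance. Particle~1 has energy 5 and points at $0^\circ$. Particle~2 has
energy 3 and points at $60^\circ$. In both cases below they form the
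first pair, with $t_1=9$.

First let particle~3 have energy 2 and point at $-90^\circ$. If particle~2
is frozen, then $t_2=8$. If it is merged, the axis moves away from
particle~3, and $t_2=4(2+3\sqrt3/7)\approx10.97$. All four sequences
occur. In particular, the jets are $\{1,2\},\{3\}$ for $9<t\le10.97$ and
$\{1,3\},\{2\}$ for $8<t\le9$.

Now let particle~3 have energy 1.6 and point at $150^\circ$. The merge
moves the axis towards it and gives $t_2\approx8.29$, whereas the freeze
gives $t_2\approx9.55$. The event jumps from one jet to three at $t=9$.

The recoil of the axis can thus do two things:
\begin{itemize}
\item it can let one test split several windows at once;
\item it can let one freeze force further freezes.
\end{itemize}
Section~5 shows how far these effects can be compounded, and that finite
resolution limits the first of them.

\section{Transition values of \ycut}

Arrange the possible sequences in a binary tree. A node represents the
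first few steps of a sequence, together with the set of thresholds that
produce them. At the root this set is $(0,\infty)$. If a node has the
interval $(t_-,t_+]$ and its next test value is $t_*$, its children have
the intervals
\begin{equation}
 \text{merge: }\big(\max(t_-,t_*),\,t_+\big],\qquad
 \text{freeze: }\big(t_-,\,\min(t_+,t_*)\big].
 \label{children}
\end{equation}
We discard nodes with empty intervals. The leaves are then the windows.
Different windows have different jets: at the first step where they
differ, the two objects end in the same jet in one window and in
different jets in the other.

A node has two children exactly when $t_-<t_*<t_+$. These \emph{branching
nodes} correspond one to one to the transition values. Let $B_n$ be the
number of branching nodes preceded by at most $n-2$ freezes, so that
$B_N=T$.

The multiplicity is not monotonic in $t$, but the number of freezes never
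decreases along a path in the tree. We can therefore abandon a path
before its $n$th freeze without losing any window with at most $n$ jets.
Starting at the root with $f=0$ freezes, the search is as follows.
\begin{enumerate}
\item If one object is left, report the interval and the $f+1$ jets, and
 return.
\item Find the closest pair and its test value $t_*$.
\item If $t_*<t_+$, merge the pair, search the merge child, and undo the
 merge.
\item If $t_*>t_-$ and $f\le n-2$, freeze the softer object, search the
 freeze child with $f+1$ in place of $f$, and undo the freeze.
\end{enumerate}

Since $\sqrt v$ is the Euclidean distance between two unit vectors,
step~2 is a closest-pair problem in three dimensions. We use the result
of Bespamyatnikh~\cite{besp} that, in fixed dimension, a closest pair of
at most $N$ points can be maintained in $O(N)$ space and $O(\log N)$ time
per insertion or deletion. Our running times count arithmetic operations
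and assume that the closest pair is unique at each step. With exact ties
one can inspect all pairs instead, which replaces the factor $\log N$ by
$N^2$.

\begin{theorem}
The search reports all windows with at most $n$ jets, with their exact
boundaries and jet contents, in order of decreasing \ycut. It needs
$O(N)$ working memory, and its time is bounded by both
\[
 O\big((1+B_n)\,N\log N\big)\qquad\text{and}\qquad O(N^n\log N).
\]
\end{theorem}

\begin{proof}
By (\ref{children}), the search visits exactly the nodes with non-empty
intervals and at most $n-1$ freezes, higher thresholds first. Each node
needs a bounded number of insertions and deletions. A report takes time
$O(N)$, and only the current path is stored.

A visited node has two visited children exactly when it is counted by
$B_n$. The visited tree therefore has $1+B_n$ end points and at most
$N(1+B_n)$ nodes. This gives the first bound.

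A visited node is also specified by a string of at most $N-1$ decisions
with at most $n-1$ freezes. The number of such strings is
\[
 \sum_{k=0}^{N-1}\sum_{f=0}^{n-1}\binom kf
 =\sum_{f=1}^{n}\binom Nf\le N^n ,
\]
and at most $N^{n-1}$ of them have full length and lead to a report. This
gives the second bound.
\end{proof}

When the search ends, it has certified that no further $n$-jet window
exists at any \ycut. For $n=N$ its time is within a factor $O(\log N)$ of
the size of the table of particle-to-jet assignments.

\section{Analytic results}

\subsection*{Number of transitions at finite energy resolution}

The angles of successive steps need not increase, because a merged object
can lie closer to a third one than either parent did. Such inversions are
familiar from centroid clustering~\cite{bateni}. We need the fact that
they cannot accumulate.

\begin{lemma}
In every clustering sequence, $v_k\ge v_j/2$ for all $j<k$.
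\end{lemma}

\begin{proof}
It suffices to take for $j$ the last step at which
$\max(v_1,\dots,v_k)$ is attained, and to assume $j<k$. Write
$c_l=1-v_l/2$ for the cosine at step $l$, and $c=c_j$. Then $c_l>c$ for
$j<l\le k$.

Call an object \emph{old} if it has been in the table, without being
selected, since just before step $j$. Any two objects present at step $j$
have cosine at most $c$. By induction, each step $l$ with $j<l\le k$
therefore pairs an old object with the one object left by step $l-1$.

We show that $c_l\le\sqrt{\max(c,0)}$ for $j\le l\le k$. This holds for
$l=j$. Suppose that it holds for some $l<k$. Let the pair of step $l$
have unit vectors $X$ and $Y$, where $Y$ is the old object if $l>j$. The
object left by this step has direction $\alpha X+\alpha'Y$, with
\[
 \alpha,\alpha'\ge0,\qquad \alpha^2+2\alpha\alpha'c_l+\alpha'^2=1 .
\]
A freeze is the case where one coefficient vanishes. Let $Y'$ be the
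direction of the old object selected at step $l+1$. We have
$Y\cdot Y'\le c$, and $X\cdot Y'\le c_l$ because step $l$ selected the
closest pair. Hence $c_{l+1}\le\alpha c_l+\alpha'c$.

If $c\le0$, this is at most zero. If $c>0$, then $c_l^2\le c$ and
$c^2\le c$ give
\[
 (\alpha c_l+\alpha'c)^2
 \le c\,(\alpha^2+2\alpha\alpha'c_l+\alpha'^2)=c .
\]
This completes the induction. For $c>0$ we obtain
$v_k\ge2(1-\sqrt c)\ge1-c=v_j/2$. For $c\le0$ we obtain
$v_k\ge2\ge v_j/2$.
\end{proof}

As a consequence, an object that sits exactly at the threshold can be
made harder by a fixed factor without disturbing any earlier step.

\begin{lemma}
Suppose that at threshold $t$ step $k$ selects the pair $A,B$, with
$E_A\le E_B$ and $E_A^2v_k=t$. Multiply the four-momenta of all particles
in $A$ by a factor $\lambda$, with $1\le\lambda<\sqrt2$. Then, at the same
$t$, the first $k-1$ steps are unchanged, and step $k$ selects the same
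pair and is a freeze.
\end{lemma}

\begin{proof}
Every object formed before step $k$ is either contained in $A$ or
disjoint from it. The rescaling changes none of their directions. The
same pairs are therefore selected as long as the decisions remain the
same. Consider a step $j<k$.
\begin{itemize}
\item If both objects lie outside $A$, nothing changes.
\item If exactly one lies in $A$, the step must have frozen the other.
 That object remains the softer one, so the test value is unchanged.
\item If both lie in $A$, the step was a merge, and the softer object had
 energy at most $E_A/2$. By Lemma~1 the new test value is at most
 $\lambda^2(E_A/2)^2\cdot2v_k=\lambda^2t/2<t$.
\end{itemize}
At step $k$ the new test value is $\min(\lambda E_A,E_B)^2v_k\ge t$.
\end{proof}

We now fix the velocities $\mathbf p_i/E_i$ arbitrarily and let the
variables $x_i=\ln E_i$ be random. Let $\Emin$ be the smallest particle
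energy, and define
\[
 \Lambda=\ln\frac{4\Evis^2}{\Emin^2\,v_1},\qquad
 \bar\Lambda=\langle\Lambda^2\rangle^{1/2}.
\]
Here $v_1$ is the value of $v$ for the closest pair of particles, which
does not depend on $x$.

\begin{theorem}
If $x$ has a continuously differentiable density $\rho$, then
\begin{equation}
 \langle B_n\rangle\le(n-1)\int d^Nx\;\Lambda(x)
 \Big[\frac{2}{\ln2}\,\rho+\frac12\sum_{i=1}^N|\partial_i\rho|\Big].
 \label{general}
\end{equation}
In particular, take any event and multiply its four-momenta by factors
$e^{\sigma\xi_i}$, with independent standard normal $\xi_i$. Then
\begin{equation}
 \langle B_n\rangle\le(n-1)\,\bar\Lambda\Big(3+\frac N{2\sigma}\Big),
 \qquad
 \langle T\rangle\le(N-1)\,\bar\Lambda\Big(3+\frac N{2\sigma}\Big).
 \label{gauss}
\end{equation}
\end{theorem}

\begin{proof}
Let a label $h$ specify the pairs and outcomes of steps $1,\dots,k-1$,
with at most $n-2$ freezes, together with an ordered pair $(A,B)$ for
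step $k$. There are finitely many labels. Put $t_h(x)=E_A^2\,v_{AB}$. Let
$\Omega_h$ be the set of $x$ for which $E_A\le E_B$ and the clustering at
threshold $t_h(x)$ follows $h$. The test value of a branching node lies
in that node's own interval, so
\begin{equation}
 \langle B_n\rangle\le\sum_h\int_{\Omega_h}\rho(x)\,d^Nx .
 \label{sum}
\end{equation}

Let $1_A$ be the vector with entries 1 for $i\in A$ and 0 otherwise. Put
$s_0=\frac12\ln2$ and
\[
 F_A=\frac{\rho}{s_0}+\sum_{i\in A}|\partial_i\rho| .
\]
For $0\le s\le s_0$, the difference $\rho(x)-\rho(x+s1_A)$ is at most the
integral of $\sum_{i\in A}|\partial_i\rho|$ along the segment from $x$ to
$x+s_01_A$. Averaging over $s$ gives
\[
 \rho(x)\le\int_0^{s_0}F_A(x+s1_A)\,ds .
\]
Insert this in (\ref{sum}), and change variables from $(x,s)$ to
\[
 x'=x+s1_A,\qquad t=t_h(x)=e^{-2s}\,t_h(x').
\]
At fixed $x'$ we have $|ds|=dt/(2t)$. Therefore
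\begin{equation}
 \langle B_n\rangle\le\int d^Nx'\int\frac{dt}{2t}
 \sum_{h\in\mathcal H(x',t)}F_A(x'),
 \label{swap}
\end{equation}
where $\mathcal H(x',t)$ is the set of labels for which $(x',t)$ arises
from some $x\in\Omega_h$ and $0\le s<s_0$.

Let $h\in\mathcal H(x',t)$. By Lemma~2, the clustering of the event $x'$
at threshold $t$ follows $h$, and its step $k$ is a freeze. This is one
of the first $n-1$ freezes of a single, definite clustering sequence.
Each of these freezes allows two choices of $A$, and the two sets are
disjoint. The sum in (\ref{swap}) is thus at most
\[
 (n-1)\Big[\frac{2\rho}{s_0}+\sum_{i=1}^N|\partial_i\rho|\Big].
\]

It remains to bound the range of $t$. With all energies evaluated at
$x'$, Lemma~1 and $v_k\le4$ give
\[
 t>\tfrac12E_A^2v_k\ge\tfrac14\Emin^2v_1,\qquad
 t\le\min(E_A,E_B)^2v_k\le\Evis^2 .
\]
The integral of $dt/t$ over this range is $\Lambda(x')$, which proves
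(\ref{general}).

For Gaussian smearing $|\partial_i\rho|=\rho\,|\xi_i|/\sigma$. The
Cauchy--Schwarz inequality gives
$\langle\Lambda|\xi_i|\rangle\le\bar\Lambda$ and
$\langle\Lambda\rangle\le\bar\Lambda$. Since $2/\ln2<3$, (\ref{gauss})
follows.
\end{proof}

The smearing changes $\Lambda$ by at most $4\sigma\max_i|\xi_i|$, so
$\bar\Lambda$ exceeds the unsmeared value by $O(\sigma\sqrt{\ln N})$ at
most. For $\sigma\le1$, Theorems~1 and~2 give the mean time
\[
 O\big(n\,N^2\log N\cdot\bar\Lambda/\sigma\big)
\]
for finding all windows with at most $n$ jets. This is polynomial in both
$N$ and $n$, and the case $n=N$ covers all transition values. The windows
found are exact for the smeared event, and no lower limit on \ycut\ is
imposed.

\subsection*{Exponentially many configurations and unreachable multiplicities}

Without smearing, the behaviour can be very different. We build events in
which the direction of one hard jet records the earlier decisions.

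\paragraph{Layout.}
All particles are massless. A hard particle of energy $P$ points along
the $z$-axis. The soft particles form blocks $g=1,\dots,\Gamma$. Block $g$
has the angular unit $\ell_g=10^{\,g-\Gamma-2}$. Its particles lie on one
meridian, at polar angles between $2\ell_g$ and $7\ell_g$, and we denote
their common transverse direction by the unit vector $\bu$. A last
particle $Z$, close to the negative $z$-axis, balances the total
three-momentum.

The energy $P$ is chosen last and is very large. Let $M$ bound $N$,
$1/\ell_1$, the total soft energy and the magnitudes of the parameters
$a$ and $\beta$ below. The symbol $O(P^{-r})$ denotes a quantity bounded
by $P^{-r}$ times a fixed power of $M$.

Let $H$ be the object containing the hard particle, and $\bq$ its
transverse momentum. Its direction is $\be_z+\bq/P+O(P^{-2})$. The angle
between $H$ and a soft particle at polar angle $\vartheta$ is therefore
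\begin{equation}
 \vartheta-\bu\cdot\bq/P+O(P^{-2}).
 \label{angle}
\end{equation}

At every threshold the blocks are processed one after another. Indeed, a
remaining object of block $g$ is within $7\ell_g+O(P^{-1})$ of $H$. In the
blocks defined below, every pair involving a later block is separated by
at least $13\ell_g$. The object $H$ is harder than all soft objects, so it
survives until the last step, where it meets $Z$.

We write $\kappa=\sqrt{t_k}$ for a test and $\kcut=\sqrt t$. For
$\kcut<P$, the last step yields two jets. There are two types of block;
$\ell$ denotes the angular unit of the block in question.

\paragraph{Probes.}
A probe of strength $Q\ge1$ and offset $a$ is one particle, at polar angle
$2\ell$ and with energy $Q(1+a/P)/(2\sin\ell)$. By (\ref{angle}), its test
with $H$ has
\begin{equation}
 \kappa=Q\Big[1+\frac{a-\bw\cdot\bq}{P}+O(P^{-2})\Big],\qquad
 \bw=\frac{\bu}{2\tan\ell}.
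 \label{probe}
\end{equation}
If it is merged, $\bq$ increases by $\bk+O(P^{-1})$, where
$\bk=Q\cos\ell\;\bu$. As $\ell\le0.01$, we have $|\bw|\ge49$ and
$|\bk|\ge0.999\,Q$.

\paragraph{Switches.}
A switch consists of three particles:
\begin{center}
\begin{tabular}{ccl}
particle & polar angle & energy\\ \hline
$D$ & $2\ell$ & $2/\ell$\\
$G$ & $4\ell-\beta/P$ & $1/\ell$ (heavy switch), $1/(3\ell)$ (light switch)\\
$X$ & $7\ell$ & $c/\sin7\ell$, with $0<c\le0.6$
\end{tabular}
\end{center}
Let $0.9\le\kcut\le1.1$. The first pair is either $HD$ or $DG$, since both
angles are close to $2\ell$ and all others are at least about $3\ell$. By
(\ref{angle}), it is $DG$ when $\bu\cdot\bq<\beta+O(P^{-1})$, and $HD$
otherwise.
\begin{itemize}
\item If $HD$ comes first, the switch is \emph{idle}. The particle $D$ is
 frozen, with $\kappa\approx4$. Next $G$ and $X$ merge, at an angle of
 about $3\ell$ and with $\kappa<0.3$. Their sum is frozen by $H$, with
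 $\kappa>1.3$. The switch produces two jets and leaves $\bq$ unchanged.
\item If $DG$ comes first, the switch \emph{fires}. In a heavy switch $G$
 is frozen ($\kappa\approx2$), and then $D$ is frozen by $H$. In a light
 switch $D$ and $G$ merge ($\kappa\approx2/3$). Their sum lies at a polar
 angle below $3\ell$, so it meets $H$ before $X$, and it is frozen with
 $\kappa>3.9$. In both cases $X$ then merges with $H$, with
 $\kappa<0.7$. The vector $\bq$ increases by $c\bu$. A heavy switch
 produces two jets, a light switch one.
\end{itemize}

\paragraph{Avalanches.}
An avalanche consists of $L$ consecutive probes with the same $\bu$ and
$Q$. If it is entered with $\bq=\bq_0+O(P^{-1})$, we choose a number
$\tau_0$ and the offsets
\[
 a_i=\tau_0+\bw_i\cdot\Big(\bq_0+\tfrac12\sum_{i'<i}\bk_{i'}\Big).
\]
The first probe has $\kappa_1=Q[1+\tau_0/P+O(P^{-2})]$. Note that
$\bw_i\cdot\bk_{i'}>2$. If all earlier probes were merged, (\ref{probe})
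shows that probe $i>1$ has $\kappa<\kappa_1$. If all were frozen, it has
$\kappa>\kappa_1$. Hence all $L$ probes are merged for $\kcut>\kappa_1$,
and all are frozen for $\kcut\le\kappa_1$.

\paragraph{Stages.}
We now combine blocks into $m$ stages, which read off the binary digits
of the threshold. Stage $j$ consists of a probe with $Q=1$, a light switch
and a heavy switch, seven particles in all. The switches cancel the large
recoil from the probe and leave only a small, prescribed difference
between its two outcomes.

Choose the direction of probe $j$ so that $\bw_j\cdot\be_x=-1$, which is
possible because $|\bw_j|\ge49$. Given integers $W_1,\dots,W_m\ge0$,
choose $\eta>0$ with
\begin{equation}
 \eta\,\max_j|\bw_j|\sum_iW_i\le2^{-m}/40 .
 \label{eta}
\end{equation}
Suppose that the first stage is entered with $\bq=\bar\bq_1+O(P^{-1})$,
and define
\begin{align*}
 \bD_j&=\frac{2^{-j}}{10}\,\be_x+\eta W_j\,\be_y, &
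 \br_j&=\bk_j-\bD_j,\\
 \bar\bq_{j+1}&=\bar\bq_j+\br_j, &
 a_j&=\frac{2^{-j}}{10}+\bw_j\cdot\bar\bq_j .
\end{align*}
Then $\sum_j|\bD_j|<0.11$ and $0.94<|\br_j|<1.06$. Both switches of stage
$j$ are given the parameters
\[
 \bu=\br_j/|\br_j|,\qquad c=\tfrac12|\br_j|,\qquad
 \beta=\bu\cdot\bar\bq_j+\tfrac34|\br_j| .
\]
Put $b_j=1$ if probe $j$ is merged, and $b_j=0$ if it is frozen.

\begin{lemma}
For large $P$ and any $\kcut\in[0.9,1.1]$, each stage produces exactly
four jets, and after stage $j$
\begin{equation}
 \bq=\bar\bq_{j+1}+\sum_{i\le j}b_i\bD_i+O(P^{-1}).
 \label{register}
\end{equation}
Every string $b\in\{0,1\}^m$ occurs for some $\kcut=1+\tau/P$ with
$0<\tau<0.1$.
\end{lemma}

\begin{proof}
Assume (\ref{register}) for the preceding stage. After probe $j$, and up
to $O(P^{-1})$,
\[
 \bq=\bar\bq_j+b_j\br_j+\sum_{i\le j}b_i\bD_i .
\]
Thus $\bu\cdot(\bq-\bar\bq_j)$ is within $0.11$ of $b_j|\br_j|$, while
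$\frac14|\br_j|>0.23$.

If $b_j=1$, both switches are idle, and the stage gives $0+2+2$ jets. If
$b_j=0$, the first switch fires. The projection is then at most
$\frac12|\br_j|+0.11$, so the second fires too. Together they add $\br_j$
to $\bq$, and the stage gives $1+1+2$ jets. In both cases
(\ref{register}) follows.

By (\ref{probe}) and (\ref{register}), probe $j$ is merged when $\tau$
exceeds
\[
 \frac1{10}\Big(2^{-j}+\sum_{i<j}b_i2^{-i}\Big)
 -\eta\,(\bw_j\cdot\be_y)\sum_{i<j}b_iW_i+O(P^{-1}).
\]
For a prescribed string $b$, take
$\tau=\frac1{10}\big(\sum_{i\le m}b_i2^{-i}+2^{-m-1}\big)$. This exceeds
the first term by at least $2^{-m}/20$ if $b_j=1$, and falls short of it
by at least as much if $b_j=0$. By (\ref{eta}), the second term is at most
$2^{-m}/40$ in magnitude. For large $P$, induction on $j$ shows that the
decisions are the prescribed ones.
\end{proof}

\begin{theorem}
For every $m\ge1$ there are events of massless particles, with zero total
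three-momentum, of the following kinds.
\begin{enumerate}
\item[(a)] An event with $N=7m+2$ particles and at least $2^m$ different
 configurations of $4m+2$ jets.
\item[(b)] For each $n\ge3$, an event with $N=7m+n+1$ particles, at least
 $2^m$ windows, and no $n$-jet configuration.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), use $m$ stages with all $W_j=0$ and $\bar\bq_1=0$, and apply
Lemma~3.

For (b), append an avalanche of $n-1$ probes with $\tau_0=0$. Take for
$Q$ the total energy of the stages, and for $\bq_0$ their total transverse
momentum, both in the limit $P\to\infty$. The $2^m$ strings of Lemma~3
still occur, because the stages are processed first.

If $\kcut\le Q/2$, every probe of the avalanche is frozen, since it has
$\kappa\approx Q$. There are then at least $n+1$ jets. If $\kcut>Q/2$, all
steps within the stages are merges, since they have $\kappa<0.1\,Q$. The
avalanche is then entered with $\bq=\bq_0+O(P^{-1})$, and is entirely
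merged or entirely frozen. The number of jets is $1$, $2$ or $n+1$.
\end{proof}

With $n=4$ in part (b), the scan of~\cite{bm} needs at least
$2^{(N-5)/7}$ clusterings to establish that there is no four-jet
configuration. The search of Section~4 does so in time $O(N^4\log N)$.
When $n$ is allowed to grow, no method can be polynomial on all events,
unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}
Given rational four-momenta and an integer $n$, it is NP-complete to
decide whether some \ycut\ yields exactly $n$ Cambridge jets. This remains
true for events with zero total three-momentum.
\end{theorem}

\begin{proof}
A certificate is the string of $N-1$ decisions. To verify it, one follows
the string and checks that the final interval (\ref{children}) is not
empty. All ordering and test values have the form $r+r'\sqrt{r''}$, with
rationals of polynomial length. Two such numbers can be compared exactly
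in polynomial time by squaring. The problem is therefore in NP.

For hardness we use Subset Sum, which is NP-complete~\cite{karp}: given
positive integers $W_1,\dots,W_m$ and $W\le\sum_iW_i$ in binary, decide
whether $\sum_ib_iW_i=W$ for some $b\in\{0,1\}^m$. Put $n=7m+9$, and use
the following blocks in order, with $Q=1$ throughout.
\begin{enumerate}
\item An avalanche of $n$ probes, with $\tau_0=-1$ and $\bq_0=0$. Let
 $\bar\bq_1$ be the sum of its vectors $\bk_i$.
\item An avalanche of $3m+3$ probes, with $\tau_0=1$ and
 $\bq_0=\bar\bq_1$.
\item The $m$ stages, with the weights $W_j$ and with equality in
 (\ref{eta}).
\item Two light switches with $c=\frac12$, the first with
 \[
  \bu=\be_y,\qquad \beta=\be_y\cdot\bar\bq_{m+1}+\eta\,(W-\tfrac12),
 \]
 and the second with
 \[
  \bu=-\be_y,\qquad \beta=-\be_y\cdot\bar\bq_{m+1}-\eta\,(W+\tfrac12).
 \]
\end{enumerate}
Let $\kappa_-$ be the value of $\kappa_1$ for the first avalanche, and
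$\kappa_+$ that for the second when the first is merged. Then
$\kappa_\pm=1\pm1/P+O(P^{-2})$.

If $\kcut\le\kappa_-$, the first avalanche is frozen, and there are more
than $n$ jets. If $\kcut>\kappa_+$, both avalanches merge into $H$. Only
$7m+8$ objects remain, so there are fewer than $n$ jets.

If $\kappa_-<\kcut\le\kappa_+$, the first avalanche is merged and the
second is frozen. The stages follow some string $b$ and give $4m$ jets. By
(\ref{register}), the last two switches are both idle exactly when
$\sum_ib_iW_i=W$. They give four jets in that case, and at most three
otherwise. Including $H$ and $Z$, the multiplicity is therefore
\[
 (3m+3)+4m+4+2=n
\]
if $b$ solves the instance, and is smaller if it does not. By Lemma~3,
every $b$ occurs in this range. Hence an $n$-jet window exists if and only
if the instance has a solution.

Finally we check the size of the event. It has $O(m)$ particles, and
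$\log M$ and $\log(1/\eta)$ are polynomial in the length of the instance.
Every comparison of angles or test values on which we relied holds with a
margin of at least $\mu/P$, where $\mu=\min(\eta/2,\,2^{-m}/40)$, up to
errors $O(P^{-2})$. We can thus take $P$ to be a power of two with
polynomially many digits.

Now round the soft four-momenta to rationals with accuracy $P^{-3}$,
keeping $E\ge|\mathbf p|$. Define the three-momentum of $Z$ to balance the
event exactly, and round its energy upwards. All soft energies exceed
one, so the rounding is absorbed in the error terms above. The rounded
event can be computed in polynomial time.
\end{proof}

\section{Conclusions}

We have given an exact search for the transition values of the Cambridge
algorithm with guaranteed computing times. For any fixed $n$, it lists
all $n$-jet configurations, or certifies that there are none, in
polynomial time on every event. The earlier scan can need exponential
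time for this task already at $n=4$.

The largest possible number of windows grows exponentially with $N$, at a
rate between $2^{1/7}$ and $2$ per particle, and deciding whether a given
multiplicity occurs is NP-complete. The events that show this have finely
tuned momenta and an exponentially large range of energies. Theorem~2
shows that tuning is essential: with a relative energy resolution
$\sigma\le1$, any event has on average $O(N^2\bar\Lambda/\sigma)$
transition values, and all of them are found in polynomial mean time.

We have not measured running times, and the constants in the closest-pair
structure may favour a simple neighbour table for small events. The
pruning rule and the bounds on the number of transitions do not depend on
that choice. It remains open whether the exponent of $N$ in Theorem~1
must grow with $n$, and whether the bound on $\langle T\rangle$ can be
made linear in $N$.

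\begin{thebibliography}{99}
\bibitem{durham} S.~Catani, Yu.L.~Dokshitzer, M.~Olsson, G.~Turnock and
 B.R.~Webber, Phys.\ Lett.\ B269 (1991) 432.
\bibitem{cambridge} Yu.L.~Dokshitzer, G.D.~Leder, S.~Moretti and
 B.R.~Webber, JHEP 08 (1997) 001, hep-ph/9707323.
\bibitem{bm} S.~Bentvelsen and I.~Meyer, Eur.\ Phys.\ J.\ C4 (1998) 623,
 hep-ph/9803322.
\bibitem{szor} Z.~Sz\H{o}r, \emph{Jet transition values for the
 anti-$k_\perp$ algorithm}, arXiv:1911.03487.
\bibitem{fastjet} M.~Cacciari and G.P.~Salam, Phys.\ Lett.\ B641 (2006)
 57; M.~Cacciari, G.P.~Salam and G.~Soyez, Eur.\ Phys.\ J.\ C72 (2012)
 1896, arXiv:1111.6097.
\bibitem{lund} R.~Medves, A.~Soto-Ontoso and G.~Soyez, \emph{Lund and
 Cambridge multiplicities for precision physics}, arXiv:2205.02861.
\bibitem{balcan} M.-F.~Balcan, T.~Dick and M.~Lang, \emph{Learning to
 Link}, arXiv:1907.00533.
\bibitem{st} D.A.~Spielman and S.-H.~Teng, J.\ ACM 51 (2004) 385.
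\bibitem{sharma} D.~Sharma, \emph{Computational Complexity of Data-Driven
 Configuration for Integer Programming, Clustering, and Learning
 Algorithms}, arXiv:2611.41887.
\bibitem{besp} S.N.~Bespamyatnikh, \emph{An optimal algorithm for
 closest-pair maintenance}, Discrete Comput.\ Geom.\ 19 (1998) 175.
\bibitem{bateni} M.~Bateni et al., \emph{Parallel Hierarchical
 Agglomerative Clustering in Low Dimensions}, arXiv:2507.20047.
\bibitem{karp} R.M.~Karp, \emph{Reducibility among combinatorial
 problems}, in Complexity of Computer Computations (Plenum, 1972), p.~85.
\end{thebibliography}

\end{document}
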